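\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\af}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\te}{\theta}
\newcommand{\ld}{\lambda}
\newcommand{\Ld}{\Lambda}
\newcommand{\kp}{\kappa}
\newcommand{\sm}{\sigma}
\newcommand{\ph}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\ta}{\tau}
\newcommand{\Q}{{\mathbf{Q}}}
\newcommand{\Z}{{\mathbf{Z}}}
\newcommand{\R}{{\mathbf{R}}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\Ad}{{\mathrm{Ad}}}
\newcommand{\Aut}{{\mathrm{Aut}}}
\newcommand{\rot}{{\mathrm{rot}}}
\newcommand{\HS}{{\mathrm{HS}}}
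\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\dz}[1]{\langle #1 \rangle}
\newcommand{\andeqn}{\qquad {\mbox{and}} \qquad}
\newcommand{\tRp}{tracial Rokhlin property}

\title[Sharp conditions for the tracial Rokhlin property]{Sharp conditions for the tracial Rokhlin property on irrational rotation algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Osaka and Phillips proved the tracial Rokhlin property for noncommutative Furstenberg transformations with rationally independent parameters. We treat the remaining parameters, on every irrational rotation algebra. In nonzero degree we determine exactly which moduli of continuity force the tracial Rokhlin property. For almost every rotation they are those satisfying Osgood's condition. In degree zero, for Lipschitz functions, we determine exactly which mean values force it.

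The method applies to automorphisms of no special form. Every Lipschitz automorphism which has infinite order on $K_1$ has the tracial Rokhlin property. So does every one which is trivial on $K_1$ and whose rotation vector avoids an explicit null set. The first statement extends to automorphisms with one integrable derivative, and has a version for all simple noncommutative tori.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}\label{Sec:Intro}

Write $e (t) = \exp (2 \pi i t).$ Let $\te$ be irrational, and let $A_{\te}$ be the universal C*-algebra on unitaries $u$ and $v$ with $v u = e (\te) u v.$ In~\cite{OP2}, Osaka and Phillips carried Furstenberg's skew products~\cite{Fr} over from the torus to this algebra. Given $\gm \in \R,$ $d \in \Z,$ and a continuous real function $f$ on the circle, their automorphism $\af = \af_{\te, \gm, d, f}$ is determined by
\[
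\af (u) = e (\gm) u \andeqn \af (v) = e (f (u)) u^d v.
\]
Their main result, Theorem~3.3 of~\cite{OP2}, gives $\af$ the \tRp\ if $1, \te, \gm$ are linearly independent over $\Q.$ For dependent parameters they obtained it when $\gm = 0,$ $d \neq 0,$ and $f$ is constant, showed by an example that it can fail, and left the general case open.

In this paper we find sharp conditions for the dependent case. Let $q_n$ be the denominators of the convergents of $\te,$ let $q (k)$ be the least one which is at least~$k,$ and let $\dz{t}$ be the distance from $t$ to~$\Z.$ Suppose that $1, \te, \gm$ are dependent. If $d \neq 0,$ then $\af_{\te, \gm, d, f}$ has the \tRp\ for all $f$ with modulus of continuity $\om$ if and only if
\begin{equation}\label{Series}
\sum_{k = 1}^{\infty} \min \big( \om^{-1} (1/k), \, 1 / q (k) \big) = \infty.
\end{equation}
If $d = 0,$ then it has the \tRp\ for all Lipschitz $f$ with mean $c$ if and only if no positive multiple of $c$ is in the group
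\begin{equation}\label{Group}
H_{\te} = \Big\{ t \in \R \colon \sum_{n} \dz{q_n t}^{1/2} < \infty \Big\}.
\end{equation}
See Theorem~\ref{MainF}. Condition~(\ref{Series}) always holds for the Lipschitz modulus, and never for a H\"older modulus with exponent less than one. For almost every $\te$ it is equivalent to Osgood's condition $\int_0^1 dt / \om (t) = \infty.$ It is also the exact condition under which Furstenberg's unique ergodicity theorem holds on the ordinary torus (Corollary~\ref{Classical}).

For Lipschitz automorphisms the skew product form is not needed. Let $\af$ be any automorphism of $A_{\te}$ such that $\af (u)$ and $\af (v)$ are Lipschitz for the gauge action. Then $\af$ has the \tRp\ if it has infinite order on $K_1,$ or if it is trivial on $K_1$ and its rotation vector has infinite order modulo $H_{\te}^2$ (Theorem~\ref{MainG}). No smaller group can replace $H_{\te}^2$ (Theorem~\ref{Exact}). For the statement about $K_1,$ one integrable derivative suffices, and there is a version in every dimension (Theorem~\ref{Higher}).

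Later work on the \tRp\ has extended the criterion of~\cite{OP2}, which reduces it to outerness in the trace representation, to other groups and algebras; see \cite{MS} and~\cite{GHV}. On $A_{\te},$ the results of Lin~\cite{Ln} and Theorem~4.7 of Matui~\cite{Mt} together upgrade it to the Rokhlin property. These results take the outerness as given, and our problem is to decide when it holds. For Diophantine $\te$ and diffeomorphisms of $A_{\te},$ this can be read off from Elliott's description of the diffeomorphism group~\cite{El}, but that description fails for general~$\te$~\cite{Kd}. Ergodic properties of the automorphisms $\af_{\te, \gm, d, f}$ are studied in~\cite{DFGR}.

The closest earlier results concern circle valued cocycles of nonzero degree over a rotation. Such a cocycle is not a measurable coboundary if it is Lipschitz~\cite{Fr}, or absolutely continuous~\cite{GLL}. For suitable $\te,$ Iwanik, Lema\'nczyk, and Rudolph~\cite{ILR} constructed continuous coboundaries of degree one, including H\"older examples of bounded variation. The series~(\ref{Series}) is essentially the one found by Fuchs and Kim~\cite{FK} for a zero-one law in inhomogeneous Diophantine approximation; we do not use their theorem. Groups like $H_{\te}$ occur in the work of Guenais and Parreau on step cocycles~\cite{GP}.

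Our method is to smooth the unitary which implements a weakly inner automorphism. Regularity of the automorphism forces some of the smoothed elements to be close in norm to unitaries, and we then follow their $K_1$-classes from one scale to the next. Two questions remain open. Beyond the Lipschitz class, we use~(\ref{Series}) for general automorphisms only when $\te$ has bounded partial quotients. We also do not find the analog of $H_{\te}$ for the non-Lipschitz moduli which satisfy~(\ref{Series}).

The sections are arranged as follows. Section~\ref{Sec:Smooth} contains the smoothing and averaging estimates. Sections~\ref{Sec:K1} and~\ref{Sec:Rot} give the two obstructions to weak innerness, and Section~\ref{Sec:Cob} constructs the coboundaries which show that they are sharp. The results on the \tRp\ are assembled in Section~\ref{Sec:TRP}. Section~\ref{Sec:Higher} treats higher dimensional tori.

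\section{Smoothing a weakly inner automorphism}\label{Sec:Smooth}

Let $A$ be a stably finite simple unital C*-algebra. Following~\cite{OP1}, an automorphism $\af$ has the \emph{\tRp} if, given a finite set $Y \subset A,$ $\ep > 0,$ $n \geq 1,$ and a nonzero $a \in A_+,$ one can find orthogonal projections $e_0, \ldots, e_n$ which commute with $Y$ to within $\ep,$ satisfy $\| \af (e_j) - e_{j + 1} \| < \ep$ for $j < n,$ and have $1 - \sum_j e_j$ equivalent to a projection in $\overline{a A a}.$ When $A$ has a unique tracial state $\ta,$ we call $\af$ \emph{weakly inner} if it is implemented by a unitary in $M = \pi_{\ta} (A)''.$ We use the \tRp\ only through the following result, which applies to $A_{\te}$ by~\cite{EE}.

\begin{thm}[Theorem~2.18 of~\cite{OP2}]\label{OP}
Let $A$ be simple, separable, and unital, with tracial rank zero and a unique tracial state. An automorphism $\af$ has the \tRp\ if and only if no positive power of $\af$ is weakly inner. This is also equivalent to uniqueness of the tracial state on $C^* (\Z, A, \af),$ and to real rank zero of this algebra.
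\end{thm}

Fix an irrational $\te,$ with convergents $p_n / q_n.$ We call the $q_n$ the \emph{denominators}. Set $\eta_n = q_n \te - p_n$ and $\Ld = \Z + \te \Z.$ Recall that
\[
\frac{1}{2 q_{n + 1}} < | \eta_n | < \frac{1}{q_{n + 1}} \andeqn q_{n + 2} \geq 2 q_n,
\]
and that $\dz{k \te} > 1 / (2 q_n)$ for $0 < | k | < q_n.$ Thus, for a denominator $q$ and an arc $I \subset \R / \Z,$
\begin{equation}\label{Count}
\# \{ 0 \leq k < q \colon k \te \in I \} \leq 1 + 2 q | I |.
\end{equation}
We say that $\te$ has \emph{bounded type} if $q_{n + 1} / q_n$ is bounded, equivalently, if $\inf_{k \geq 1} k \dz{k \te} > 0.$ The letter $C$ denotes constants which may depend on $\te$ and on the automorphism and modulus being considered, but not on any scale parameter.

On $\R^2$ we use $| t | = | t_1 | + | t_2 |.$ Set $u_x = u^{x_1} v^{x_2}$ for $x \in \Z^2.$ These elements are an orthonormal basis for the norm $\| a \|_2 = \ta (a^* a)^{1/2}$ on $M = \pi_{\ta} (A_{\te})'',$ and we write $\wh{a} (x) = \ta (u_x^* a).$ The gauge action is $\sm_t (u_x) = e (t \cdot x) u_x.$ It satisfies $\Ad (v) = \sm_{(\te, 0)}$ and $\Ad (u) = \sm_{(0, - \te)}.$ We identify $C^* (u)$ with $C (\R / \Z)$ so that $u$ is the function~$e,$ and we let $E (a) = \int_0^1 \sm_{(0, t)} (a) \, dt$ be the expectation onto it. For $r \in \R / \Z,$ define a faithful representation on $l^2 (\Z)$ by
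\[
\pi_r (u) \dt_k = e (r - k \te) \dt_k \andeqn \pi_r (v) \dt_k = \dt_{k + 1}.
\]
The diagonal entries of $\pi_r (a)$ are the numbers $E (a) (r - k \te).$ By \cite{PV} and~\cite{Rf}, we have $\ta_* (K_0 (A_{\te})) = \Ld,$ and the group of components of the unitary group is $K_1 (A_{\te}) = \Z [u] \oplus \Z [v].$ We write $\af_*$ for the map induced by $\af$ on this group.

Fix an even Schwartz function $F \geq 0$ on $\R^2$ with integral~$1,$ whose Fourier transform $\wh{F}$ is nonnegative and supported in $\{ | y | \leq 1 \}.$ For $a \in M$ and $R > 0$ set
\[
a_R = \int_{\R^2} F (t) \sm_{t / R} (a) \, dt = \sum_{| y | \leq R} \wh{F} (y / R) \wh{a} (y) u_y \in A_{\te}.
\]

\begin{lem}\label{Smooth}
Let $a \in M$ satisfy $\| a \| \leq 1.$ Then:
\begin{itemize}
\item[(1)] $\| a_R \| \leq 1,$ and $\| a_R - a \|_2 \to 0$ as $R \to \infty.$
\item[(2)] $\| \sm_t (a_R) - a_R \| \leq C R | t |.$
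\item[(3)] If no point lies in more than $N$ of the open intervals $(R_j, R_j'),$ where $R_j \leq R_j',$ then $\sum_j \| a_{R_j'} - a_{R_j} \|_2^2 \leq C N.$
\end{itemize}
\end{lem}

\begin{proof}
Part~(1) is clear, and (2) holds because the gradient of $F$ is integrable. For each $y,$ the function $R \mapsto \wh{F} (y / R)$ has values in $[0, 1]$ and total variation bounded independently of~$y.$ So (3) follows from Parseval's identity.
\end{proof}

\begin{lem}\label{Inter}
Let $\af \in \Aut (A_{\te})$ be implemented by a unitary $w \in M,$ and set $z_x = \af (u_x) u_x^*.$ Then
\[
\| \af (u_x) w_R u_x^* - w_R \| \leq \int_{\R^2} F (t) \| \sm_{t / R} (z_x) - z_x \| \, dt.
\]
Also, for every $b \in A_{\te},$
\[
\| u_x b^* b u_x^* - b^* b \| \leq 2 \| b \| \cdot \| \af (u_x) b u_x^* - b \|.
\]
\end{lem}

\begin{proof}
We have $w = z_x \Ad (u_x) (w),$ and $\sm_t$ commutes with $\Ad (u_x).$ Therefore
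\[
\af (u_x) \sm_t (w) u_x^* - \sm_t (w) = [z_x - \sm_t (z_x)] \Ad (u_x) (\sm_t (w)).
\]
Integrating gives the first inequality. For the second, $b' = \af (u_x) b u_x^*$ satisfies $(b')^* b' = u_x b^* b u_x^*.$
\end{proof}

Thus $w_R^* w_R$ is nearly invariant under small translations and under short pieces of the orbit of~$\te.$ Averaging over both will turn trace estimates into norm estimates. Let $S \geq 1,$ and let $h \geq 1$ be an integer. Let $\nu$ be the distribution on $\R / \Z$ of
\[
(k - k') \te + (t - t') / S,
\]
where the four variables are independent, $k, k'$ are uniform in $\{ 0, \ldots, h - 1 \},$ and $t, t'$ are uniform in $[0, 1].$ Define
\[
\Phi_{S, h} (a) = \iint \sm_{(t_1, t_2)} (a) \, d \nu (t_1) \, d \nu (t_2).
\]
This map is the product of two commuting unital positive maps. One is an average of the $\sm_t$ with $| t | \leq 2 / S,$ and depends only on~$S.$ The other is an average of the $\Ad (u_x)$ with $| x | \leq 2 (h - 1),$ and depends only on~$h.$

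\begin{lem}\label{Avg}
Let $a \in A_{\te}$ be positive.
\begin{itemize}
\item[(1)] If $q \geq h$ is a denominator, then
\[
\Phi_{S, h} (a) \leq \frac{S + 2 q}{h} \, \Phi_{S, h} (E (a)) \andeqn \Phi_{S, h} (E (a)) \leq \frac{S + 2 q}{h} \, \ta (a).
\]
\item[(2)] If $\te$ has bounded type and $h \leq S,$ then $\Phi_{S, h} (a) \leq C (S / h) \ta (a).$
\end{itemize}
\end{lem}

\begin{proof}
By~(\ref{Count}), $\nu$ has a density $\nu (t)$ bounded by $(S / h) (1 + 2 q / S).$ Using this in one variable at a time gives~(1).

For~(2), note that $\wh{\nu}$ is even and
\[
0 \leq \wh{\nu} (j) \leq \min \big( 1, (h \dz{j \te})^{-2} \big) \min (1, S^2 / j^2).
\]
Let $(a_{k, l})$ be the matrix of $\pi_r (a).$ Averaging in the second variable multiplies $a_{k, l}$ by $\wh{\nu} (k - l).$ Positivity gives $2 | a_{k, l} \xi_k \xi_l | \leq a_{l, l} | \xi_k |^2 + a_{k, k} | \xi_l |^2$ for $\xi \in l^2 (\Z).$ Hence
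\[
\int \sm_{(0, t)} (a) \, d \nu (t) \leq \sum_{j \in \Z} \wh{\nu} (j) \sm_{(j \te, 0)} (E (a)).
\]
Averaging in the first variable, we get $\Phi_{S, h} (a) \leq \ta (a) \sup_t \sum_j \wh{\nu} (j) \nu (t - j \te).$ Fix $t,$ and let $Y$ be the set of $l \in \Z$ with $\dz{t - l \te} \leq 1 / S.$ By the definition of~$\nu,$
\[
\sum_j \wh{\nu} (j) \nu (t - j \te) \leq \frac{S}{h} \sum_{l \in Y} \sum_{| k | < h} \wh{\nu} (l - k).
\]
Set $c_0 = \inf_{k \geq 1} k \dz{k \te}.$ For fixed $l,$ the points $(l - k) \te$ are at least $c_0 / (2 h)$ apart. Since $h \leq S,$ the inner sum is therefore at most $C \min (1, S^2 / l^2).$ Distinct elements of $Y$ differ by at least $c_0 S / 2.$ So the double sum is at most~$C.$
\end{proof}

\section{The action on $K_1$ and the modulus of continuity}\label{Sec:K1}

\begin{dfn}\label{ModDfn}
A \emph{modulus} is a concave increasing homeomorphism $\om$ of $[0, \infty).$ We write $a \in C^{\om}$ if $\| \sm_t (a) - a \| \leq C \om (| t |)$ for all~$t,$ and call $a$ \emph{Lipschitz} if this holds with $\om (t) = t.$ On $C^* (u)$ these are the usual notions. We set
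\[
\psi (k) = \min \big( \om^{-1} (1/k), \, 1 / q (k) \big) \andeqn \Sigma (\te, \om) = \sum_{k = 1}^{\infty} \psi (k).
\]
\end{dfn}

Both $\psi (k)$ and $k \om^{-1} (1 / k)$ are nonincreasing in~$k.$

\begin{exa}\label{ModExa}
\mbox{}
\begin{itemize}
\item[(1)] If $\om (t) = t,$ then $q_n \psi (q_n) = 1.$ So $\Sigma (\te, \om) = \infty$ for every~$\te.$
\item[(2)] We have $\sum_k \om^{-1} (1 / k) = \int_0^{\infty} \lfloor 1 / \om (t) \rfloor \, dt.$ So $\Sigma (\te, \om) = \infty$ implies Osgood's condition $\int_0^1 dt / \om (t) = \infty.$
\item[(3)] The converse holds if $q_n \leq B^n$ for some $B > 1$ and all~$n,$ because
\[
\sum_n \min \big( 1, B^n \om^{-1} (B^{-n}) \big) \leq \sum_n q_n \psi (q_n) \leq C \, \Sigma (\te, \om).
\]
This covers all $\te$ of bounded type and, by Khinchin's theorem, almost all~$\te.$
\item[(4)] If $\om (t) / t \to \infty$ as $t \to 0,$ then $\Sigma (\te, \om) < \infty$ for some~$\te.$ Indeed, for every $\dt > 0$ we have
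\[
\sum_{k \leq Q} \min \big( \om^{-1} (1 / k), 1 / Q \big) \leq \dt + Q \om^{-1} (1 / (\dt Q)).
\]
So the left side tends to $0$ as $Q \to \infty,$ and it suffices to let $q_n$ grow fast enough.
\end{itemize}
\end{exa}

\begin{thm}\label{K1Thm}
Suppose $\Sigma (\te, \om) = \infty.$ Let $\af \in \Aut (A_{\te})$ be weakly inner, with $\af (u), \af (v) \in C^{\om}.$ Assume that $\af (u) = u$ or that $\te$ has bounded type. Then $\af_* = \id.$
\end{thm}

\begin{proof}
Let $w \in M$ implement $\af.$ Since $z_x$ is a product of $2 | x |$ unitaries taken from a fixed finite subset of $C^{\om},$ we have $\| \sm_t (z_x) - z_x \| \leq C | x | \om (| t |).$ Lemma~\ref{Inter} and concavity give
\begin{equation}\label{InterOm}
\| \af (u_x) w_R u_x^* - w_R \| \leq C | x | \om (1 / R).
\end{equation}
We claim that $w_R^* w_R \geq \frac{1}{4}$ for arbitrarily large~$R.$ Since $A_{\te}$ is finite, such $w_R$ are invertible, with $\| w_R^{-1} \| \leq 2.$ Then~(\ref{InterOm}) shows that $\af (u_x)$ is a limit of elements $w_R u_x w_R^{-1},$ and the theorem follows.

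If $\af (u) = u,$ then $w$ commutes with $u,$ so $\wh{w} (y) = 0$ for $y_2 \neq 0$ and all $w_R$ are in $C^* (u).$ Thus, under either hypothesis, Lemma~\ref{Avg} gives
\begin{equation}\label{Sob}
\Phi_{S, h} (b^* b) \leq C (S / h) \| b \|_2^2
\end{equation}
whenever $b$ is in the unital C*-algebra generated by the $w_R$ and there is a denominator in $[h, S].$

We first choose the scale. Set $R_j = 1 / \psi (2^j)$ and $J = \{ j \colon R_{j + 1} > R_j \}.$ Condensation gives $\sum_j 2^j / R_j = \infty.$ Summing geometric series over the stretches where $R_j$ is constant, we get $\sum_{j \in J} 2^j / R_j = \infty.$ Define
\[
E_j = \sum_{i = 0}^{\infty} 2^{- i / 2} \big( \| w_{R_j} - w_{4^{-i} R_j} \|_2 + \| w_{R_j} - w_{R_{j + 2 i}} \|_2 \big).
\]
Each $R_j$ is either a denominator or $1 / \om^{-1} (2^{-j}),$ and $\om^{-1} (t / 2) \leq \om^{-1} (t) / 2.$ So an interval $[R, 2 R)$ contains $R_j$ for at most three $j \in J.$ By Lemma~\ref{Smooth}(3), the expression in parentheses has norm at most $C (i + 1)^{1/2}$ in $l^2 (J).$ Therefore $\sum_{j \in J} E_j^2 < \infty,$ and
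\begin{equation}\label{GoodScale}
\liminf_{j \to \infty} \, (R_j / 2^j)^{1/2} E_j = 0.
\end{equation}

Now fix integers $j \geq l \geq 1$ and a state $\ph$ on $A_{\te}.$ Write $R = R_j$ and $q = q (2^j),$ so that $2^j \leq q \leq R.$ Consider the seminorms $N_{S, h} (b) = \ph (\Phi_{S, h} (b^* b))^{1/2},$ and set
\[
S_i = \max (q, \, 2^{l - i} R) \andeqn h_i = \min (q, \, 2^{j - l + i}).
\]
Let $I$ be the first index with $S_I = h_I = q.$ For $i < I$ we have $S_i / h_i \leq 2^{2 l - i} R / 2^j.$

We pass from $(S_i, h_i)$ to $(S_{i + 1}, h_{i + 1})$ in two moves. For $b = w_{4^{-i} R},$ Lemma~\ref{Smooth}(2) gives
\[
| N_{S_i, h_i} (b)^2 - N_{S_{i + 1}, h_i} (b)^2 | \leq C 4^{-i} R / S_{i + 1} \leq C 2^{- i - l}.
\]
For $b = w_{R_{j + 2 i}},$ Lemma~\ref{Inter} and~(\ref{InterOm}) give
\[
| N_{S_{i + 1}, h_i} (b)^2 - N_{S_{i + 1}, h_{i + 1}} (b)^2 | \leq C h_{i + 1} 2^{- j - 2 i} \leq C 2^{- i - l}.
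\]
By~(\ref{Sob}), replacing $b$ by $w_R$ changes any of these seminorms by at most $C (S_i / h_i)^{1/2} \| w_R - b \|_2.$ The same estimates give
\[
| \ph (w_R^* w_R) - N_{S_0, h_0} (w_R)^2 | \leq C 2^{-l}
\andeqn
1 - N_{q, q} (w_R)^2 \leq C \ta (1 - w_R^* w_R).
\]
Summing over $i < I,$ we obtain
\[
\ph (w_R^* w_R)^{1/2} \geq 1 - C \ta (1 - w_R^* w_R) - C 2^{- l / 2} - C 2^l (R_j / 2^j)^{1/2} E_j.
\]
The constants do not depend on $\ph,$ $j,$ or~$l.$ Choose $l$ large, and then choose $j$ using~(\ref{GoodScale}) and Lemma~\ref{Smooth}(1). This proves the claim.
\end{proof}

\section{The rotation vector}\label{Sec:Rot}

We will apply the results of this section to all powers of an automorphism. We therefore work in a class which contains the Lipschitz automorphisms and is closed under composition.

\begin{dfn}\label{TameDfn}
An automorphism $\af$ of $A_{\te}$ is \emph{tame} if there are $s \in (0, 1]$ and $C$ such that
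\[
\| \sm_t (\af (u_x)) - \af (u_x) \| \leq C (| t | \cdot | x |)^s
\]
for all $t \in \R^2$ and $x \in \Z^2.$
\end{dfn}

The exponent $s$ can always be decreased. If $\af (u)$ and $\af (v)$ are Lipschitz, then $\af$ is tame with $s = 1.$

\begin{lem}\label{Comp}
If $\af$ and $\af'$ are tame, so is $\af \circ \af'.$
\end{lem}

\begin{proof}
Let $s$ be an exponent for both. Fix $t$ and $x.$ We may assume that $\kp = (| t | \cdot | x |)^{1/2}$ is in $(0, 1].$ Set $R = | x | / \kp = \kp / | t | \geq 1,$ set $\bt = \sm_t \circ \af,$ and set $a = (\af' (u_x))_R.$ Then
\[
\| a - \af' (u_x) \| \leq C \kp^s \andeqn \| \sm_{r / R} (a) - a \| \leq C (| r | \kp)^s
\]
for $r \in \R^2.$ Define a probability measure on $\Z^2$ by $\mu (z) = c_R \wh{F} (z / R);$ here $c_R \leq C R^{-2}.$ The element $b = \sum_z \mu (z) \bt (u_z) \af (u_z)^*$ satisfies $\| b - 1 \| \leq C \kp^s.$ Checking on monomials, we find that
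\[
\bt (a) b - b \af (a) = \sum_{| z | \leq 2 R} \bt (u_z) \af (u_z^* a^{(z)}),
\]
where
\[
a^{(z)} = \sum_y [\mu (z - y) - \mu (z)] \wh{a} (y) u_y = c_R \int_{\R^2} F (r) e (z \cdot r / R) [\sm_{- r / R} (a) - a] \, dr.
\]
Thus $\| a^{(z)} \| \leq C R^{-2} \kp^s,$ and so $\| \bt (a) - \af (a) \| \leq C \kp^s.$ Hence $\af \circ \af'$ is tame with exponent $s / 2.$
\end{proof}

For a path $y$ of unitaries in $A_{\te},$ let $\Delta (y) \in \R$ be the determinant of de la Harpe and Skandalis~\cite{HS}. For piecewise smooth paths it is $\frac{1}{2 \pi i} \int \ta (y^* y').$ It is invariant under automorphisms and under homotopies with fixed endpoints, is additive for products and concatenations, and takes values in $\Ld$ on loops. For a unitary $y$ with $\| y - 1 \| < 2,$ set $\ell (y) = \frac{1}{2 \pi i} \ta (\log (y)).$ This is the determinant of any path from $1$ to $y$ through such unitaries. In particular, $\ell (y_1 y_2) = \ell (y_1) + \ell (y_2)$ if $\| y_1 - 1 \|, \, \| y_2 - 1 \| < 1.$

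\begin{dfn}\label{RotDfn}
Suppose $\af_* = \id.$ The \emph{rotation vector} $\rot (\af) \in (\R / \Ld)^2$ has as its coordinates the determinants of paths from $1$ to $\af (u) u^*$ and to $\af (v) v^*.$
\end{dfn}

This is a form of the invariant of Kishimoto and Kumjian~\cite{KK}. It is additive under composition, and $\rot (\af_{\te, \gm, 0, f})$ is the class of $\big( \gm, \int f \big).$ Let $\iota$ be the automorphism with $\iota (u) = v$ and $\iota (v) = u^*.$ Conjugation by $\iota$ preserves tameness and weak innerness, and exchanges the coordinates of the rotation vector up to sign.

\begin{lem}\label{Arith}
A real number $c$ is in the group $H_{\te}$ of~(\ref{Group}) if and only if there are integers $b_n$ such that
\[
\sum_n \left( \frac{| b_n | q_n}{q_{n + 1}} \right)^{1/2} < \infty \andeqn c - \sum_n b_n \eta_n \in \Ld.
\]
The group $H_{\te}$ has measure zero. It is equal to $\Ld$ if $\te$ has bounded type, and is uncountable otherwise.
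\end{lem}

\begin{proof}
Suppose the $b_n$ are given, and set $\bt_k = | b_k | q_k / q_{k + 1}.$ For $k \geq n$ we have $| q_n b_k \eta_k | \leq \bt_k q_n / q_k.$ For $k < n,$ the congruence $q_n \eta_k \equiv q_k \eta_n \pmod{1}$ gives $\dz{q_n b_k \eta_k} \leq \bt_k q_{k + 1} / q_{n + 1}.$ Take square roots and sum, using $q_{n + 2} \geq 2 q_n.$ Since also $\Ld \subset H_{\te},$ we get $c \in H_{\te}.$

Conversely, let $c \in H_{\te}.$ Choose $\dt_n \equiv q_n c \pmod{1}$ with $| \dt_n | = \dz{q_n c}.$ Put $D_n = q_n \eta_{n - 1} - q_{n - 1} \eta_n,$ so that $D_n = \pm 1$ and $D_{n + 1} = - D_n.$ Set
\[
m_n = D_n (q_n \dt_{n - 1} - q_{n - 1} \dt_n) \in \Z \andeqn t_n = D_n (\eta_{n - 1} \dt_n - \eta_n \dt_{n - 1}).
\]
Then $\dt_i = m_n \eta_i + t_n q_i$ for $i = n - 1, \, n.$ As $q_{n - 1}$ and $q_n$ are relatively prime, $c \equiv m_n \te + t_n \pmod{1}.$ Also $t_n \to 0.$ Write $q_{n + 1} = a_{n + 1} q_n + q_{n - 1}.$ Then $m_{n + 1} - m_n = b_n q_n,$ where
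\[
b_n = D_n (\dt_{n + 1} - a_{n + 1} \dt_n - \dt_{n - 1}) \in \Z.
\]
Since $| b_n | q_n / q_{n + 1} \leq | \dt_{n - 1} | + | \dt_n | + | \dt_{n + 1} |,$ these integers have the required properties.

On $H_{\te}$ we have $e (q_n c) \to 1,$ so $H_{\te}$ is null by the Riemann-Lebesgue Lemma. If $\te$ has bounded type, the $b_n$ must eventually vanish. Otherwise they can be chosen freely in $\{ 0, 1 \}$ along a sufficiently sparse subsequence, giving uncountably many sums.
\end{proof}

In the next three lemmas, $\af$ is tame with exponent $s,$ and is implemented by a unitary $w \in M.$ Lemma~\ref{Inter} gives
\begin{equation}\label{InterT}
\| \af (u_x) w_R u_x^* - w_R \| \leq C (| x | / R)^s.
\end{equation}

\begin{lem}\label{Wn}
There are unitaries $W_n \in A_{\te}$ such that, as $n \to \infty$:
\begin{itemize}
\item[(1)] $\| W_n - w_{q_n} \| \to 0.$
\item[(2)] $\max_{| x | \leq q_n} \| \af (u_x) W_n u_x^* - W_n \| \to 0.$
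\item[(3)] $\max_{| t | \leq 1 / q_n} \| \sm_t (W_n) - W_n \| \to 0.$
\end{itemize}
In particular, $\af_* = \id.$
\end{lem}

\begin{proof}
Fix $\ld > 0,$ and write $q = q_n.$ Let $a$ be either $1 - w_q^* w_q$ or $(w_{\ld q} - w_q)^* (w_{\ld q} - w_q).$ Then $\ta (a) \to 0.$ Let $\kp \in (0, 1),$ and take $S = q / \kp$ and $h = \lceil \kp q \rceil.$ By Lemmas~\ref{Smooth}(2) and~\ref{Inter} and by~(\ref{InterT}), we have $\| a - \Phi_{S, h} (a) \| \leq C_{\ld} \kp^s,$ with a constant depending on~$\ld.$ Lemma~\ref{Avg}(1) now gives
\[
\| a \| \leq C_{\ld} \kp^s + 9 \kp^{-4} \ta (a).
\]
So $\| a \| \to 0.$ For large $n$ it follows that $w_{q_n}$ is invertible, and its polar part $W_n$ satisfies $\| W_n - w_{\ld q_n} \| \to 0$ for every $\ld > 0.$ Large values of $\ld$ give~(2), by~(\ref{InterT}). Small values give~(3), by Lemma~\ref{Smooth}(2).
\end{proof}

Let $m_n \in \Z$ be the coefficient of $[v]$ in $[W_n] \in K_1 (A_{\te}).$

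\begin{lem}\label{Digits}
We have $m_n / q_n \to 0.$ For large $n$ there are integers $b_n$ with $m_{n + 1} - m_n = b_n q_n.$ The sequence $m_n \te$ converges modulo $\Z$ to a representative of the first coordinate of $\rot (\af).$
\end{lem}

\begin{proof}
Set $Z_n (t) = W_n \sm_{(0, - t)} (W_n^*).$ The determinant of this path, from $t = 0$ to $t = T,$ is $m_n T.$ Indeed, it is additive and continuous in $T,$ and for $T = 1$ it is additive and homotopy invariant in $W_n,$ so that it suffices to check $u$ and~$v.$ Taking $T = 1 / q_n$ and using Lemma~\ref{Wn}(3), we get $m_n / q_n \to 0.$

Set $y_{n, k} = \af (u^k) W_n u^{-k} W_n^*.$ By Lemma~\ref{Wn}(2), these unitaries tend to $1$ uniformly for $0 \leq k \leq q_n.$ They satisfy
\[
y_{n, k + 1} = \af (u) y_{n, k} \af (u)^* y_{n, 1} \andeqn \af (u^k) u^{-k} = y_{n, k} Z_n (k \te).
\]
Let $n$ be large. The first identity gives $\ell (y_{n, k}) = k \ell (y_{n, 1})$ for $0 \leq k \leq q_n.$ The second, with $k = 1,$ shows that $c_n = \ell (y_{n, 1}) + m_n \te$ represents the first coordinate of $\rot (\af).$

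Now let $i$ be $n$ or $n + 1.$ We have $Z_i (q_n \te) = Z_i (\eta_n)$ and $| \eta_n | \leq 1 / q_i.$ So the second identity with $k = q_n,$ together with Lemma~\ref{Wn}(3), gives
\[
\ell (\af (u^{q_n}) u^{- q_n}) = q_n \ell (y_{i, 1}) + m_i \eta_n = q_n c_i - p_n m_i.
\]
Comparing the two values of $i,$ we get $q_n (c_{n + 1} - c_n) = p_n (m_{n + 1} - m_n).$ Thus $c_{n + 1} - c_n \in \Ld \cap \Q = \Z.$ It follows that $q_n$ divides $m_{n + 1} - m_n,$ and that $c_n$ is eventually constant modulo~$\Z.$ Finally, $c_n - m_n \te \to 0.$
\end{proof}

The exponent $\frac{1}{2}$ comes from the next lemma. We compute $m_{n + 1}$ as a Fredholm index in a well chosen representation. In that representation only a small part of the frequency range contributes, and so the small $L^2$ mass of $w$ in this range is used twice.

\begin{lem}\label{Index}
The integers $b_n$ of Lemma~\ref{Digits} satisfy $\sum_n (| b_n | q_n / q_{n + 1})^{1/2} < \infty.$
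\end{lem}

\begin{proof}
Define
\[
\ep_n = \sum_{| y | \leq q_{n + 1}} \min (1, | y | / q_n) | \wh{w} (y) |^2.
\]
Since $q_{n + 2} \geq 2 q_n,$ we have $\sum_n \ep_n \leq C \| w \|_2^2 < \infty.$ Let $n$ be large, and write $q = q_n$ and $Q = q_{n + 1}.$ It suffices to prove that $| b_n | q \leq C \ep_n^2 Q.$ Observe that
\begin{equation}\label{Energy}
\sum_{| y | \leq R} | y | \cdot | \wh{w} (y) |^2 \leq R \ep_n \qquad {\mbox{for $q \leq R \leq Q.$}}
\end{equation}
Let $N \geq 1$ be a constant, to be chosen independently of~$n.$ Choose $R_0$ so that $Q = 2^I R_0$ for an integer $I \geq 0$ and
\[
\max (q, N \ep_n Q) \leq R_0 < 2 \max (q, N \ep_n Q).
\]
Let $P$ be the projection of $l^2 (\Z)$ onto the coordinates $k \geq 0.$

Fix $1 \leq i \leq I.$ Set $R = 2^i R_0,$ $D = w_R - w_{R / 2},$ and $a = D^* D.$ Since $| \wh{F} (y / R) - \wh{F} (2 y / R) | \leq C | y | / R,$ we get $\ta (a) \leq C \ep_n$ from~(\ref{Energy}). Take $\kp = (2^i N)^{- 1/4},$ $S = R / \kp,$ and $h = \lceil \kp R \rceil \leq Q.$ As in the proof of Lemma~\ref{Wn}, but using only the first inequality of Lemma~\ref{Avg}(1), we obtain
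\[
a \leq C \kp^s + \frac{3 Q}{\kp^2 R} \, g, \qquad {\mbox{where}} \qquad g = \Phi_{S, h} (E (a)) \in C (\R / \Z).
\]
We can write $g (r) = h^{-1} \sum_{l = 0}^{h - 1} g_0 (r + l \te)$ with $g_0 \geq 0$ and $\int g_0 = \ta (a).$ Therefore
\[
\int_0^1 \max_{| k | \leq R} g (r - k \te) \, dr \leq \frac{2 R + h}{h} \, \ta (a) \leq \frac{C \ep_n}{\kp}.
\]
Let $P_R$ be the projection onto the coordinates $| k | \leq R.$ The matrix of $\pi_r (D)$ is supported within distance $R$ of the diagonal. So
\[
\| [P, \pi_r (D)] \|^2 \leq \| \pi_r (D) P_R \|^2 = \| P_R \pi_r (a) P_R \|.
\]
Since $Q \ep_n / R \leq \kp^4,$ we conclude that
\[
\int_0^1 \| [P, \pi_r (D)] \|^2 \, dr \leq C \kp^s + C \kp \leq C (2^i N)^{- s / 4}.
\]

Summing over $i,$ we see that $r \mapsto \| [P, \pi_r (w_Q - w_{R_0})] \|$ has $L^2$ norm at most $C N^{- s / 8}.$ Fix $N$ so that this is at most $\frac{1}{20}.$ For the Hilbert-Schmidt norm of the remaining commutator, (\ref{Energy}) gives
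\[
\int_0^1 \| [P, \pi_r (w_{R_0})] \|_{\HS}^2 \, dr = \sum_y | y_2 | \, \wh{F} (y / R_0)^2 | \wh{w} (y) |^2 \leq R_0 \ep_n.
\]
By Chebyshev's inequality, there is $r$ such that
\[
\| [P, \pi_r (w_Q - w_{R_0})] \| \leq \tfrac{1}{10} \andeqn \| [P, \pi_r (w_{R_0})] \|_{\HS}^2 \leq 2 R_0 \ep_n.
\]

Put $W = \pi_r (W_{n + 1}).$ By Lemma~\ref{Wn}(1), the operators $[P, W]$ and $[P, \pi_r (w_{R_0})]$ differ by at most $\frac{1}{2}$ in norm. On the range of $P,$ the operator $P W P$ is Fredholm of index $- m_{n + 1}.$ So it or its adjoint has a kernel of dimension at least $| m_{n + 1} |.$ On that kernel, $[P, W]$ or $[P, W]^*,$ respectively, is isometric. Hence $\frac{1}{4} | m_{n + 1} | \leq 2 R_0 \ep_n,$ and
\[
| b_n | q \leq | m_n | + | m_{n + 1} | \leq | m_n | + 16 \ep_n q + 16 N \ep_n^2 Q.
\]
For large $n,$ the first two terms on the right add up to at most $q / 2.$ Since $b_n$ is an integer, $| b_n | q \leq 32 N \ep_n^2 Q.$
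\end{proof}

\begin{thm}\label{RotThm}
Let $\af \in \Aut (A_{\te})$ be tame and weakly inner. Then $\af_* = \id$ and $\rot (\af) \in (H_{\te} / \Ld)^2.$
\end{thm}

\begin{proof}
The first statement is in Lemma~\ref{Wn}. By Lemmas~\ref{Digits} and~\ref{Index}, the first coordinate of $\rot (\af)$ is the class of $\sum_{n \geq n_0} b_n \eta_n$ for any large~$n_0.$ This number is in $H_{\te}$ by Lemma~\ref{Arith}. For the second coordinate, conjugate by~$\iota.$
\end{proof}

\section{Construction of coboundaries}\label{Sec:Cob}

A function from $\R / \Z$ to $S^1$ is a \emph{coboundary} if it is almost everywhere equal to $\zeta (x + \te) / \zeta (x)$ for some measurable $\zeta \colon \R / \Z \to S^1.$ Coboundaries form a translation invariant group, which contains the constants in $e (\Ld).$

Both constructions below follow the familiar plan of multiplying coboundaries whose transfer functions $\zeta$ are equal to $1$ outside sets of summable measure. To reach the sharp regularity, we arrange that the factors themselves be nontrivial on disjoint sets.

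\begin{prp}\label{Cob0}
For every $c \in H_{\te},$ there is a $C^1$ function $f \colon \R / \Z \to \R$ such that $\int f = c$ and $e (f)$ is a coboundary.
\end{prp}

\begin{proof}
Take $b_n$ as in Lemma~\ref{Arith}, and set $\bt_n = | b_n | q_n / q_{n + 1}.$ Choose a summable sequence of positive numbers $\ep_n \geq \bt_n$ with $\bt_n / \ep_n^2 \to 0.$ Let $J = \{ n \geq n_0 \colon b_n \neq 0 \},$ with $n_0$ so large that $\sum_{n \in J} \ep_n < \frac{1}{16}.$ We may assume that $c = \sum_{n \in J} b_n \eta_n.$ Note that $q_n / q_{n + 1} \leq \ep_n$ for $n \in J.$ Fix a smooth real function $G$ equal to $0$ on $(- \infty, -1]$ and to $1$ on $[1, \infty).$

For $n \in J$ and $k \in \Z / q_n \Z,$ let $I_{n, k}$ be the closed arc with center $k p_n / q_n$ and length $6 \ep_n / q_n.$ Fix $n \in J,$ and drop the subscript $n$ from $p, q, \eta, b, \ep.$ Call $k$ \emph{free} if $I_{n, k}$ meets no $I_{m, l}$ with $m \in J$ and $m < n.$ The number of $k$ which are not free is at most
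\[
\sum_{m \in J, \, m < n} q_m (6 \ep_m q / q_m + 2) \leq 8 q \sum_{m \in J} \ep_m < q / 2.
\]
So we can choose numbers $s_k$ with sum $\eta,$ which are equal to each other for free $k,$ vanish for other $k,$ and satisfy $| s_k | \leq 2 | \eta | / q.$ Set $x_0 = 0$ and $x_{k + 1} = x_k + \te - s_k.$ Then $x_q = p$ and $| x_k - k p / q | \leq | \eta | \leq \ep / q.$ For $x \in I_{n, k}$ define
\[
\zeta_n (x) = e \big( b \, G (q (x - x_k) / \ep) \big)
\]
and
\[
f_n (x) = b \big[ G (q (x - x_k + s_k) / \ep) - G (q (x - x_k) / \ep) \big].
\]
Outside these arcs, set $\zeta_n = 1$ and $f_n = 0.$ Then $f_n$ is smooth and supported in the free arcs, and $e (f_n (x)) = \zeta_n (x + \te) / \zeta_n (x).$ Moreover,
\[
\int f_n = b \eta \andeqn \| f_n' \| \leq | b | \cdot \frac{2 | \eta |}{q} \cdot \frac{q^2}{\ep^2} \| G'' \| \leq \frac{C \bt_n}{\ep_n^2}.
\]
The supports of the $f_n$ are disjoint and $\| f_n \| \leq \| f_n' \| \to 0.$ So $f = \sum_{n \in J} f_n$ converges in $C^1,$ and $\int f = c.$ By the Borel-Cantelli Lemma, $\zeta = \prod_{n \in J} \zeta_n$ converges almost everywhere, and $e (f (x)) = \zeta (x + \te) / \zeta (x).$
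\end{proof}

\begin{prp}\label{Cob1}
If $\Sigma (\te, \om) < \infty,$ there is a real function $f \in C^{\om}$ such that $x \mapsto e (x + f (x))$ is a coboundary.
\end{prp}

\begin{proof}
We approximate the integer part function by steeper and steeper ramps, and spread each change of ramp along an orbit.

Set $B = 100,$ $\ld_j = \om^{-1} (B^{-j}),$ and $\ep_j = B^j \ld_j.$ By concavity, $\ep_j$ is nonincreasing and
\begin{equation}\label{Ramp}
\min (1, t / \ld_j) \leq B^j \om (t) \qquad {\mbox{for $t \geq 0.$}}
\end{equation}
Since $\psi$ is nonincreasing and summable, $q_n \psi (q_n) \to 0.$ This forces $\ep_j \to 0.$

Call $j$ \emph{good} if there is a denominator in $[B^{j + 1}, \, 1 / \ld_j].$ In this case $\psi (B^j) = \ld_j.$ So the sum of $\ep_j$ over the good $j$ is finite, by condensation. If $Q$ is a denominator, then
\begin{equation}\label{GoodCrit}
\ld_j \leq 1 / Q < \ld_{j - 1} {\mbox{ and }} \ep_{j - 1} \leq B^{-2} \quad \Longrightarrow \quad j {\mbox{ is good,}}
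\end{equation}
because $Q > B^{j - 1} / \ep_{j - 1}.$ Thus infinitely many indices are good. Let $J$ be the set of good indices starting from a good $j_0 \geq 0,$ chosen so that $\sum_{j \in J} \ep_j \leq B^{-2}.$

Define $g_j \colon \R \to \R$ by $g_j (x) = \min (1, x / \ld_j)$ on $[0, 1]$ and $g_j (x + 1) = g_j (x) + 1.$ For $j \in J,$ let $j'$ be the next element of $J,$ and set $\chi_j = g_{j'} - g_j.$ This is a function from $\R / \Z$ to $[0, 1]$ supported in $[0, \ld_j].$

We first find an average $\wt{\chi}_j$ of translates of $\chi_j$ by multiples of $\te,$ supported in $I_j = [- \ld_j, 2 \ld_j],$ such that
\begin{equation}\label{ChiMod}
| \wt{\chi}_j (x + t) - \wt{\chi}_j (x) | \leq C B^j \om (t) \qquad {\mbox{for $t \geq 0.$}}
\end{equation}
Since $0 \leq \wt{\chi}_j \leq 1,$ only $t \leq \ld_{j + 1}$ need be considered. If $j' = j + 1,$ take $\wt{\chi}_j = \chi_j$ and use~(\ref{Ramp}). Otherwise, let $q = q_n$ and $Q = q_{n + 1}$ satisfy $q \leq 1 / \ld_{j + 1} < Q.$ Since $j$ is good and $j + 1$ is not, $B^{j + 1} \leq q < B^{j + 2}.$ This and~(\ref{GoodCrit}) show that $j'$ is the least index with $\ld_{j'} \leq 1 / Q.$ Set
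\[
N = \lceil Q \ld_{j + 1} \rceil \andeqn \wt{\chi}_j (x) = \frac{1}{N} \sum_{a = 0}^{N - 1} \chi_j (x - a q \te).
\]
Modulo $\Z,$ the points $a q \te$ are the points $a \eta_n.$ They lie within $\ld_{j + 1}$ of $0,$ and are more than $1 / (2 Q)$ apart. In particular, the support condition holds. For $t \leq \ld_{j + 1},$ at most $3 + 2 Q t$ of the $N$ translates of $g_{j'}$ are nonconstant on $[x, x + t].$ So the left side of~(\ref{ChiMod}) is at most
\[
\frac{t}{\ld_j} + \frac{3 + 2 Q t}{N} \min (1, t / \ld_{j'}) \leq \frac{t}{\ld_j} + \frac{3 B^{j'}}{N} \om (t) + \frac{2 t}{\ld_{j + 1}}.
\]
As $N > \ld_{j + 1} / \ld_{j' - 1} \geq B^{j' - j - 2},$ this gives~(\ref{ChiMod}).

Next we make the supports disjoint. For $j \in J,$ let $Y_j$ be the set of integers $k \in [0, B^j)$ such that $k \te + I_j$ meets none of the arcs $k' \te + I_i$ with $i \in J,$ $i < j,$ and $0 \leq k' < B^i.$ We claim that $\# Y_j \geq B^j / 2.$ Each pair $(i, k')$ excludes only values of $k$ for which $k \te$ lies in a certain arc of length $4 \ld_i.$ Let $q^- \leq B^j < q^+$ be consecutive denominators. If $q^+ \leq 1 / \ld_i,$ then by~(\ref{Count}) at most $9$ values are excluded. Otherwise $q^- \geq B^{i + 1},$ since $i$ is good, and at most $(2 B^j / q^-) (1 + 8 q^- \ld_i)$ values are excluded. The total proportion excluded is thus at most
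\[
\sum_{i < j} 9 B^{i - j} + \sum_{B^{i + 1} \leq q^-} \frac{2 B^i}{q^-} + 16 \sum_{i \in J} \ep_i \leq \frac{11}{B - 1} + \frac{16}{B^2} < \frac{1}{2}.
\]
This proves the claim. Define
\[
f_j (x) = \frac{1}{\# Y_j} \sum_{k \in Y_j} \wt{\chi}_j (x - k \te).
\]
Since $j$ is good, (\ref{Count}) shows that no point is in more than $7$ of the arcs $k \te + I_j$ with $k \in Y_j.$ So $\| f_j \| \leq 14 B^{-j}$ and $| f_j (x + t) - f_j (x) | \leq C \om (t).$ At each point at most one $f_j$ is nonzero. Therefore
\[
f (x) = g_{j_0} (x) - x + \sum_{j \in J} f_j (x)
\]
defines a function in $C^{\om}.$

It remains to find the transfer function. For $m \geq 0,$ the function $\xi (x) = - \sum_{l = 1}^m \chi_j (x - l \te)$ satisfies $\xi (x + \te) - \xi (x) = \chi_j (x - m \te) - \chi_j (x).$ Averaging over the translates which make up $f_j,$ we get $\xi_j$ such that
\[
f_j (x) - \chi_j (x) = \xi_j (x + \te) - \xi_j (x).
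\]
If $j' = j + 1,$ only values $m < B^j$ occur, and the support of $\xi_j$ has measure at most~$\ep_j.$ Otherwise only values $m < N q$ occur. The support is then contained in $\bigcup_{0 \leq l < q} (l \te + I_j),$ which has measure at most $3 B^2 \ep_j.$ So $\xi = \sum_{j \in J} \xi_j$ is almost everywhere a finite sum. The sum of the $\chi_j$ telescopes, and for almost every $x$ we obtain
\[
x + f (x) - \xi (x + \te) + \xi (x) = \lim_{j \to \infty} g_j (x) \in \Z.
\]
Take $\zeta = e (\xi).$
\end{proof}

\begin{lem}\label{FCob}
Let $\af = \af_{\te, \gm, d, f},$ and let $k \geq 1.$ Set $\ph (x) = d x + f (x)$ and $\ph_k (x) = \sum_{j = 0}^{k - 1} \ph (x + j \gm).$ Then $\af^k$ is weakly inner if and only if $k \gm \in \Ld$ and $e (\ph_k)$ is a coboundary.
\end{lem}

\begin{proof}
We have $\af^k (u) = e (k \gm) u$ and $\af^k (v) = e (\ph_k) v.$ If $w$ implements $\af^k,$ then $w u = e (k \gm) u w,$ and comparing Fourier coefficients gives $k \gm \in \Ld.$ (This is Lemma~3.2 of~\cite{OP2}.) Suppose then that $k \gm \equiv l \te \pmod{1}.$ The automorphism $\af^k \circ \Ad (v^{-l})$ fixes $u$ and sends $v$ to $e (\ph_k) v.$ The unitaries in $M$ which commute with $u$ are the measurable functions $\zeta \colon \R / \Z \to S^1,$ and $\zeta^* v \zeta v^*$ is the function $\zeta (x + \te) / \zeta (x).$ The result follows.
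\end{proof}

\begin{thm}\label{Exact}
The set of rotation vectors of tame weakly inner automorphisms of $A_{\te}$ is exactly $(H_{\te} / \Ld)^2.$
\end{thm}

\begin{proof}
One inclusion is Theorem~\ref{RotThm}. For $c \in H_{\te},$ Proposition~\ref{Cob0} and Lemma~\ref{FCob} provide a tame weakly inner automorphism $\af_{\te, 0, 0, f}$ with rotation vector $(0, c).$ Conjugation by $\iota$ gives the vectors $(c, 0).$ Now compose, using Lemma~\ref{Comp}.
\end{proof}

\section{The tracial Rokhlin property on irrational rotation algebras}\label{Sec:TRP}

We begin with Furstenberg transformations. The independent case in the next theorem is Theorem~3.3 of~\cite{OP2}.

\begin{thm}\label{MainF}
Let $\te \in \R \setminus \Q$ and let $\gm \in \R.$
\begin{itemize}
\item[(1)] Let $d \in \Z \setminus \{ 0 \},$ and let $\om$ be a modulus. Then $\af_{\te, \gm, d, f}$ has the \tRp\ for every real $f \in C^{\om}$ if and only if $1, \te, \gm$ are linearly independent over $\Q$ or $\Sigma (\te, \om) = \infty.$
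\item[(2)] Let $c \in \R.$ Then $\af_{\te, \gm, 0, f}$ has the \tRp\ for every real Lipschitz $f$ with $\int f = c$ if and only if $1, \te, \gm$ are linearly independent over $\Q$ or
\[
\sum_n \dz{k q_n c}^{1/2} = \infty \qquad {\mbox{for every $k \geq 1.$}}
\]
The same holds with $C^1$ functions in place of Lipschitz functions.
\end{itemize}
\end{thm}

\begin{proof}
We use Theorem~\ref{OP}, and the notation of Lemma~\ref{FCob}. Suppose that $\af^k$ is weakly inner for some $k \geq 1.$ Then $k \gm \equiv l \te \pmod{1}$ for some $l \in \Z,$ so $1, \te, \gm$ are dependent. In~(1), the automorphism $\af^k \circ \Ad (v^{-l})$ is weakly inner, fixes $u,$ and sends $v$ to an element of $C^{\om}$ with class $k d [u] + [v].$ So $\Sigma (\te, \om) < \infty$ by Theorem~\ref{K1Thm}. In~(2), $\af^k$ is tame with rotation vector $(k \gm, k c).$ So $k c \in H_{\te}$ by Theorem~\ref{RotThm}. This proves sufficiency in both parts.

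Now suppose the stated condition fails, and choose $k \geq 1$ with $k \gm \in \Ld.$ There are an admissible $f$ and an integer $m \geq 1$ such that $e (m \ph)$ is a coboundary. In~(1), take $m = 1$ and multiply the function of Proposition~\ref{Cob1} by~$d.$ In~(2), choose $m$ with $m c \in H_{\te},$ apply Proposition~\ref{Cob0} to $m c,$ and divide by~$m.$ We have $\ph_{k m} (x) = \sum_{i = 0}^{m - 1} \ph_k (x + i k \gm).$ Translation by an element of $\Ld$ multiplies a function by a coboundary. So $e (\ph_{k m})$ is a coboundary times $e (m \ph_k),$ and the latter is a product of translates of $e (m \ph).$ By Lemma~\ref{FCob}, $\af^{k m}$ is weakly inner.
\end{proof}

\begin{thm}\label{MainG}
Let $\te \in \R \setminus \Q,$ and let $\af \in \Aut (A_{\te}).$ Then $\af$ has the \tRp\ in each of the following cases:
\begin{itemize}
\item[(1)] $\af$ is tame and $\af_*$ has infinite order.
\item[(2)] $\af$ is tame, $\af_* = \id,$ and the image of $\rot (\af)$ in $(\R / H_{\te})^2$ has infinite order.
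\item[(3)] $\te$ has bounded type, $\af_*$ has infinite order, and there is a modulus $\om$ with $\int_0^1 dt / \om (t) = \infty$ such that $\af^k (u), \af^k (v) \in C^{\om}$ for all $k \geq 1.$
\end{itemize}
\end{thm}

\begin{proof}
No positive power of $\af$ is weakly inner. In (1) and~(2) this follows from Lemma~\ref{Comp} and Theorem~\ref{RotThm}. In~(3) it follows from Example~\ref{ModExa}(3) and Theorem~\ref{K1Thm}. Apply Theorem~\ref{OP}.
\end{proof}

When $\te$ has bounded type, the condition on the rotation vector in~(2) says that $1, \te, c$ are linearly independent over $\Q$ for one of its coordinates~$c.$ For such $\te,$ the independence hypothesis of~\cite{OP2} thus suffices for all Lipschitz automorphisms which are trivial on~$K_1.$

\begin{cor}\label{CP}
Let $\af$ be as in Theorem~\ref{MainG}, or satisfy one of the sufficient conditions in Theorem~\ref{MainF}. Then:
\begin{itemize}
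\item[(1)] $C^* (\Z, A_{\te}, \af)$ is simple, and has exactly one tracial state.
\item[(2)] Its real rank is zero and its stable rank is one.
\item[(3)] Traces determine the order on projections over it.
\end{itemize}
\end{cor}

\begin{proof}
By Corollaries~1.14 and~4.6 and Theorems~3.5, 4.5, and~5.3 of~\cite{OP1}, these statements hold for every automorphism of $A_{\te}$ with the \tRp. (See the proof of Corollary~3.5 of~\cite{OP2}.)
\end{proof}

By Theorem~\ref{OP}, the counterexamples in the proof of Theorem~\ref{MainF} give crossed products with more than one tracial state and with nonzero real rank. So the conditions of that theorem are sharp for this corollary too. We also get the exact range of moduli for Furstenberg's original theorem.

\begin{cor}\label{Classical}
Let $\te \in \R \setminus \Q,$ let $d \in \Z \setminus \{ 0 \},$ and let $\om$ be a modulus. The homeomorphism $(x, y) \mapsto (x + \te, \, y + d x + f (x))$ of $(\R / \Z)^2$ is uniquely ergodic for every real $f \in C^{\om}$ if and only if $\Sigma (\te, \om) = \infty.$
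\end{cor}

\begin{proof}
By Lemma~2.1 of~\cite{Fr}, unique ergodicity fails exactly when $e (k d x + k f (x))$ is a coboundary for some $k \geq 1.$ In that case $\af_{\te, 0, k d, k f}$ is weakly inner by Lemma~\ref{FCob}, so $\Sigma (\te, \om) < \infty$ by Theorem~\ref{K1Thm}. The converse follows from Proposition~\ref{Cob1}.
\end{proof}

\section{Integrable derivatives and higher dimensional tori}\label{Sec:Higher}

Let $A$ be a simple noncommutative torus of dimension $n \geq 2.$ Its monomials $u_x,$ for $x \in \Z^n,$ commute up to scalars, and $\sm_t (u_x) = e (t \cdot x) u_x$ defines the gauge action. By~\cite{Ph}, $A$ has tracial rank zero and a unique tracial state~$\ta.$ Set $M = \pi_{\ta} (A)''.$

Let $W^{1, 1}$ be the set of $a \in A$ such that $t \mapsto \sm_t (a)$ is continuously differentiable as a map to $L^1 (M, \ta).$ It is a *-algebra. Let $\partial (a) \in L^1 (M, \ta)^n$ be the gradient at $t = 0,$ divided by $2 \pi i.$ If $\af \in \Aut (A)$ sends the generators into $W^{1, 1},$ set
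\[
U_x = \af (u_x) \andeqn c_x = \partial (U_x) U_x^*.
\]
The product rule shows that the components of $c_x$ are selfadjoint and that
\begin{equation}\label{Cocycle}
c_{x + y} = c_x + U_x c_y U_x^*.
\end{equation}
So there is a real $n \times n$ matrix $L_{\af}$ with $L_{\af} x = \ta (c_x).$

For $X \subset \R^n,$ let $P_X$ be the projection of $L^2 (M, \ta)$ onto the closed span of the $u_x$ with $x \in X.$ For $\bt \in \Aut (M),$ let $V_{\bt}$ be the induced unitary on $L^2 (M, \ta).$

\begin{dfn}\label{SlopeDfn}
We say that $\bt \in \Aut (M)$ has \emph{slope} $L$ if, whenever $X \subset \R^n$ is compact and $O \supset L X$ is open, we have
\[
\lim_{R \to \infty} R^{- n / 2} \| (1 - P_{R O}) V_{\bt} P_{R X} \|_{\HS} = 0.
\]
\end{dfn}

\begin{lem}\label{Slope}
\mbox{}
\begin{itemize}
\item[(1)] An automorphism has at most one slope.
\item[(2)] If $\bt$ and $\bt'$ have slopes $L$ and $L',$ then $\bt \circ \bt'$ has slope $L L'.$
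\item[(3)] Suppose that, for every compact $X,$
\[
\| \sm_{t / R} (\bt (u_x)) - e (t \cdot L x / R) \bt (u_x) \|_2 \to 0
\]
as $R \to \infty,$ uniformly for $t \in [0, 1]^n$ and $x \in R X \cap \Z^n.$ Then $\bt$ has slope~$L.$
\item[(4)] Inner automorphisms of $M$ have slope~$1.$
\end{itemize}
\end{lem}

\begin{proof}
For~(1), suppose $L \neq L'$ are both slopes. Choose a closed ball $X$ such that $L X$ and $L' X$ have disjoint neighborhoods. The definition then gives $R^{- n / 2} \| P_{R X} \|_{\HS} \to 0,$ which is false.

For~(2), let $O \supset L L' X,$ and choose a compact neighborhood $X'$ of $L' X$ with $L X' \subset O.$ Then
\[
\| (1 - P_{R O}) V_{\bt} V_{\bt'} P_{R X} \|_{\HS} \leq \| (1 - P_{R O}) V_{\bt} P_{R X'} \|_{\HS} + \| (1 - P_{R X'}) V_{\bt'} P_{R X} \|_{\HS}.
\]

For~(3), square the norm, expand in the basis $(u_y),$ and integrate over~$t.$ The integral $\int_{[0, 1]^n} | e (t \cdot \xi) - 1 |^2 \, dt$ is bounded away from $0$ for $\xi$ outside any neighborhood of~$0.$ Hence $\| (1 - P_{R O}) \bt (u_x) \|_2 \to 0$ uniformly for $x \in R X \cap \Z^n.$ The number of such $x$ is at most a constant times $R^n,$ which gives~(3).

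For $\bt = \Ad (w)$ and $L = 1,$ the norm in~(3) is at most $2 \| \sm_{t / R} (w) - w \|_2.$ This gives~(4).
\end{proof}

The next proof applies the ergodic theorem to the derivative, as Furstenberg did in~\cite{Fr}. The resulting decomposition is an $L^1$ form of that of Bratteli, Elliott, and Jorgensen~\cite{BEJ}.

\begin{thm}\label{Higher}
Let $A$ be a simple noncommutative torus, and let $\af \in \Aut (A)$ send the standard generators into $W^{1, 1}.$ If $L_{\af}^k \neq 1$ for all $k \geq 1,$ then $\af$ has the \tRp.
\end{thm}

\begin{proof}
Write $L = L_{\af}.$ By Lemma~\ref{Slope} and Theorem~\ref{OP}, it is enough to show that the extension of $\af$ to $M$ has slope~$L.$

The elements $c_x' = c_x - L x$ have trace zero and satisfy~(\ref{Cocycle}). Let $T_N$ and $g_N$ be the averages of $\Ad (U_y)$ and of $c_y'$ over $y \in \{ 1, \ldots, N \}^n.$ By simplicity, $U_z$ is not central for $z \neq 0,$ so $T_N (U_z) \to 0.$ By density, $\| T_N (a) - \ta (a) \|_1 \to 0$ for all $a \in L^1 (M, \ta).$ Averaging the identity $c_x' + U_x c_y' U_x^* = c_y' + U_y c_x' U_y^*$ over $y$ gives
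\[
c_x' = T_N (c_x') + g_N - U_x g_N U_x^*.
\]
Since $T_N$ commutes with every $\Ad (U_x),$ it follows from~(\ref{Cocycle}) that
\[
\| c_x' \|_1 \leq | x | \max_{| z | = 1} \| T_N (c_z') \|_1 + 2 \| g_N \|_1.
\]
Here $| \cdot |$ is the $l^1$ norm on $\Z^n.$ As $N$ is arbitrary, $R^{-1} \| c_x' \|_1 \to 0$ uniformly for $x \in R X \cap \Z^n,$ for every compact~$X.$ Integrating along a segment, we get
\[
\| \sm_{t / R} (U_x) - e (t \cdot L x / R) U_x \|_1 \leq C R^{-1} \| c_x' \|_1
\]
for $t \in [0, 1]^n.$ Since $\| a \|_2^2 \leq \| a \| \cdot \| a \|_1,$ Lemma~\ref{Slope}(3) applies.
\end{proof}

\begin{cor}\label{AC}
Let $\te \in \R \setminus \Q,$ and let $\af \in \Aut (A_{\te})$ satisfy $\af (u), \af (v) \in W^{1, 1}.$ If $\af_*$ has infinite order, then $\af$ has the \tRp, and the conclusions of Corollary~\ref{CP} hold.
\end{cor}

\begin{proof}
For smooth invertible $a,$ the vector $\ta (\partial (a) a^{-1})$ is additive and homotopy invariant. Evaluating at $u$ and $v$ shows that it is the class $[a] \in K_1 (A_{\te}) = \Z^2.$ The same holds for a unitary $a \in W^{1, 1},$ since $a_R \to a$ in norm and $\partial (a_R) \to \partial (a)$ in $L^1.$ Thus $L_{\af} = \af_*,$ and Theorem~\ref{Higher} applies.
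\end{proof}

This covers $\af_{\te, \gm, d, f}$ for all $\gm$ when $d \neq 0$ and $f$ is absolutely continuous. That special case can also be obtained from Lemma~\ref{FCob} and~\cite{GLL}.

\begin{thebibliography}{99}

\bibitem{BEJ} O.~Bratteli, G.~A.\ Elliott, and P.~E.~T.\ Jorgensen, \emph{Decomposition of unbounded derivations into invariant and approximately inner parts}, J.~Reine Angew.\ Math.\ \textbf{346} (1984), 166--193.

\bibitem{DFGR} S.~Del Vecchio, F.~Fidaleo, L.~Giorgetti, and S.~Rossi, \emph{Ergodic properties of the Anzai skew-product for the noncommutative torus}, arXiv:1910.11839.

\bibitem{El} G.~A.\ Elliott, \emph{The diffeomorphism group of the irrational rotation C*-algebra}, C.~R.\ Math.\ Rep.\ Acad.\ Sci.\ Canada \textbf{8} (1986), 329--334.

\bibitem{EE} G.~A.\ Elliott and D.~E.\ Evans, \emph{The structure of the irrational rotation C*-algebra}, Ann.\ of Math.\ \textbf{138} (1993), 477--501.

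\bibitem{FK} M.~Fuchs and D.~H.\ Kim, \emph{On Kurzweil's 0-1 law in inhomogeneous Diophantine approximation}, Acta Arith.\ \textbf{173} (2016), 41--57.

\bibitem{Fr} H.~Furstenberg, \emph{Strict ergodicity and transformation of the torus}, Amer.\ J.\ Math.\ \textbf{83} (1961), 573--601.

\bibitem{GLL} P.~Gabriel, M.~Lema\'nczyk, and P.~Liardet, \emph{Ensemble d'invariants pour les produits crois\'es de Anzai}, M\'em.\ Soc.\ Math.\ France \textbf{47} (1991).

\bibitem{GHV} E.~Gardella, I.~Hirshberg, and A.~Vaccaro, \emph{Strongly outer actions of amenable groups on $\mathcal{Z}$-stable nuclear C*-algebras}, J.~Math.\ Pures Appl.\ \textbf{162} (2022), 76--123.

\bibitem{GP} M.~Guenais and F.~Parreau, \emph{Valeurs propres de transformations li\'ees aux rotations irrationnelles et aux fonctions en escalier}, preprint, 2006.

\bibitem{HS} P.~de la Harpe and G.~Skandalis, \emph{D\'eterminant associ\'e \`a une trace sur une alg\`ebre de Banach}, Ann.\ Inst.\ Fourier \textbf{34} (1984), 241--260.

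\bibitem{ILR} A.~Iwanik, M.~Lema\'nczyk, and D.~Rudolph, \emph{Absolutely continuous cocycles over irrational rotations}, Israel J.\ Math.\ \textbf{83} (1993), 73--95.

\bibitem{KK} A.~Kishimoto and A.~Kumjian, \emph{The Ext class of an approximately inner automorphism, II}, J.~Operator Theory \textbf{46} (2001), 99--122.

\bibitem{Kd} K.~Kodaka, \emph{A diffeomorphism of an irrational rotation C*-algebra by a non-generic rotation}, J.~Operator Theory \textbf{23} (1990), 73--79.

\bibitem{Ln} H.~Lin, \emph{The Rokhlin property for automorphisms on simple C*-algebras}, in: Contemp.\ Math.\ \textbf{414}, Amer.\ Math.\ Soc., 2006.

\bibitem{Mt} H.~Matui, \emph{$\Z$-actions on AH algebras and $\Z^2$-actions on AF algebras}, Comm.\ Math.\ Phys.\ \textbf{297} (2010), 529--551.

\bibitem{MS} H.~Matui and Y.~Sato, \emph{$\mathcal{Z}$-stability of crossed products by strongly outer actions II}, Amer.\ J.\ Math.\ \textbf{136} (2014), 1441--1496.

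\bibitem{OP1} H.~Osaka and N.~C.\ Phillips, \emph{Stable and real rank for crossed products by automorphisms with the tracial Rokhlin property}, arXiv:math/0409168.

\bibitem{OP2} H.~Osaka and N.~C.\ Phillips, \emph{Furstenberg transformations on irrational rotation algebras}, arXiv:math/0409169.

\bibitem{Ph} N.~C.\ Phillips, \emph{Every simple higher dimensional noncommutative torus is an AT algebra}, arXiv:math/0609783.

\bibitem{PV} M.~Pimsner and D.~Voiculescu, \emph{Exact sequences for K-groups and Ext-groups of certain cross-product C*-algebras}, J.~Operator Theory \textbf{4} (1980), 93--118.

\bibitem{Rf} M.~A.\ Rieffel, \emph{The cancellation theorem for projective modules over irrational rotation C*-algebras}, Proc.\ London Math.\ Soc.\ \textbf{47} (1983), 285--302.

\end{thebibliography}

\end{document}
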